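\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage{hyperref}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{[\![}
\newcommand{\js}{]\!]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Multivariable $(\varphi,\Gamma)$-modules and principal series:\\
a direct proof of full faithfulness}
\author{Claude}
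\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a split reductive group $G$ over $\Qp$ whose centre is connected.
Z\'abr\'adi's functor $D^\vee_\Delta$ attaches multivariable \'etale
$(\varphi,\Gamma)$-modules to smooth modulo $p^h$ representations of $G$, and he
proved that it is fully faithful on successive extensions of irreducible
principal series. We give a short self-contained proof of this theorem in its
original generality. It uses no noncommutative Laurent series, no equivariant
sheaves, no computation of extension groups, and nothing from the $p$-adic
Langlands correspondence for $\GL_2(\Qp)$. The point is that a splitting of
$(\varphi,\Gamma)$-modules produces a Hecke eigenvector, and this vector
generates a splitting of representations. The exactness of $D^\vee_\Delta$ on
the category $SP_A$ is reproved along the way.
\end{abstract}

\tableofcontents

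\section{Introduction}

\subsection{Background and motivation}

The $p$-adic Langlands correspondence for $\GL_2(\Qp)$ is realized by a functor
of Colmez \cite{Mira,C} from smooth torsion representations to \'etale
$(\varphi,\Gamma)$-modules. Versions for groups of higher rank were proposed by
Schneider and Vign\'eras \cite{SVig} and by Breuil \cite{B}. In order to retain
more of the representation, Z\'abr\'adi \cite{Z} introduced a functor
$D^\vee_\Delta$ whose values are $(\varphi,\Gamma)$-modules with one variable for
each simple root. The culminating result of his paper, Theorem G, says that
nothing is lost on successive extensions of irreducible principal series: there
the functor is fully faithful.

We know of two proofs. The original one first establishes exactness, using
Breuil's exactness theorem \cite[Cor.\ 9.2]{B} and an explicit study of Hecke
operators on all Bruhat cells. It then lifts the $(\varphi,\Gamma)$-modules to a
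noncommutative ring through an equivalence of categories, builds
$G$-equivariant sheaves on $G/B$ out of these lifts, and bounds the length of a
representation whose dual embeds into the global sections. The last step depends
on Hauseux's determination \cite{H1,H2} of the extensions between principal
series and on results of Colmez \cite{C} for $\GL_2(\Qp)$. The second proof, by
Jakov\'ac and Z\'abr\'adi \cite[Thm.\ D]{JZ}, is written for $\GL_n$ and gives
more, namely full faithfulness on a Serre quotient of the category of all
successive extensions of subquotients of principal series. It keeps the
noncommutative rings and the sheaves, and replaces the computation of extension
groups by a quantitative form of the main finiteness theorem of that paper.

Our aim is to show that Theorem G of \cite{Z} needs none of this. Starting from
the definition of the functor, we use only the structure theory of $G$ (chiefly
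the Bruhat decomposition), basic group cohomology in degree $\leq 1$, and the
Artin--Rees lemma.

\subsection{Notations}

Throughout, $G$ is the group of $\Qp$-points of a split connected reductive
group with connected centre, and $B=TN$, $B^-=TN^-$ are opposite Borel
subgroups. We write $\Phi^+\supseteq\Delta$ for the positive and the simple
roots, $N_\alpha$ for the root subgroups, and $W$ for the Weyl group, whose
elements we identify with fixed representatives in $G$. If $\Delta=\emptyset$
then $D^\vee_\Delta$ is Pontryagin duality on the categories considered below,
so we assume $\Delta\neq\emptyset$. As in \cite{Z}, parametrizations
$u_\alpha\colon\Qp\to N_\alpha$ are chosen so that the product $N_0$ of the
groups $N_{\alpha,0}:=u_\alpha(\Zp)$ ($\alpha\in\Phi^+$) is a compact open
subgroup of $N$.

Let $T_+$ be the monoid of $t\in T$ with $\alpha(t)\in\Zp$ for all
$\alpha\in\Delta$, let $T_0$ be its group of units, and $B_+:=N_0T_+$. The
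connectedness of the centre gives elements $t_\alpha\in T$ with
$\alpha(t_\alpha)=p$ and $\beta(t_\alpha)=1$ for distinct
$\alpha,\beta\in\Delta$. Together with $T_0$ they generate $T_+$. Put
$s:=\prod_{\alpha\in\Delta}t_\alpha$. Conjugation by $s$ contracts $N$, and
conjugation by $s^{-1}$ contracts $N^-$.

For $S\subseteq\Delta$ let $N^S$ be the kernel of the projection
$N\to\prod_{\alpha\in S}N_\alpha$, and put
\[
N_0^S:=N_0\cap N^S,\qquad H:=N_0^\Delta,\qquad
V^S:=N_0^S/H\cong\prod_{\beta\in\Delta\setminus S}N_{\beta,0},\qquad
V:=V^\emptyset .
\]
(In \cite{Z} the groups $H$ and $V$ are called $H_{\Delta,0}$ and
$N_{\Delta,0}$.) If $K$ is one of these groups and $t\in T_+$ then $J_t(K)$
denotes a set of representatives of $K/tKt^{-1}$.

The coefficient ring is $A:=o/\varpi^h$, where $o$ is the ring of integers of a
finite extension of $\Qp$, $\varpi$ is a uniformizer and $h\geq1$. Its residue
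field is $\kappa$, and $(\cdot)^\vee$ is Pontryagin duality. With
$X_\alpha:=u_\alpha(1)-1$ we set
\[
\Lambda:=A\bs V\js=A\bs X_\alpha\mid\alpha\in\Delta\js,\qquad
X:=\prod_{\alpha\in\Delta}X_\alpha,\qquad E:=\Lambda[1/X].
\]
Conjugation by $t\in T_+$ induces an endomorphism $\varphi_t$ of $\Lambda$, and
$\Lambda$ is free over $\varphi_t(\Lambda)$ with basis $J_t(V)$. As
$\varphi_t(X_\alpha)=(1+X_\alpha)^{\alpha(t)}-1$ and $p^h=0$ in $A$, we have
\begin{equation}\label{div}
X_\alpha\ \mid\ \varphi_t(X_\alpha)\ \mid\ X_\alpha^{hp^r}
\qquad\text{where }r=\val_p(\alpha(t)).
\end{equation}
In particular $\varphi_t$ extends to $E$. We write $\varphi:=\varphi_s$, and
$\varphi_t^*$ for base change along $\varphi_t$. An \'etale $T_+$-module is a
finitely generated $E$-module $D$ with a semilinear action of $T_+$ whose
linearizations $\varphi_t^*D\to D$ are all bijective.

For a smooth character $\chi\colon T\to\kappa^\times$ let
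$I(\chi):=\Ind_{B^-}^G\chi$, with $G$ acting by right translation. (Inducing from
$B$ gives the same family of representations.) Let $f_\chi\in I(\chi)$ be the
function with support $B^-N_0$ and value $1$ on $N_0$. Among the smooth
representations of $G$ over $A$ of finite length, $SP_A$ consists of those in
which every composition factor is a subquotient of some $I(\chi)$, and $SP_A^0$
of those in which every composition factor is isomorphic to some $I(\chi)$.

\subsection{Description of the results}

The definition of $D^\vee_\Delta$ is recalled in section \ref{functor}. The
theorem we reprove is the following. There is no restriction on $p$, on $h$, or
on the root system.

\begin{thma}[{\cite[Thm.\ G]{Z}}]\label{main}
For all $\pi,\pi'$ in $SP_A^0$ the map
\[
\Hom_G(\pi,\pi')\to\Hom\big(D^\vee_\Delta(\pi'),D^\vee_\Delta(\pi)\big)
\]
is bijective.
\end{thma}

The functor sees $\pi$ only through $\pi^H$ with its Hecke operators. In section
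\ref{hecke} we single out two kinds of modules with such operators: the
\emph{small} ones, on which the functor vanishes, and an explicit list of simple
modules that we call \emph{standard}. The functor is exact on everything built
from these. In section \ref{exact} we see from Shapiro's lemma that $\pi^H$ is
built from these and that $\HH^1(H,\pi)$ is small. No Hecke operator has to be
computed on a cell other than the open one. This gives

\begin{thma}[{\cite[Thm.\ C]{Z}}]\label{exactness}
On $SP_A$ the functor $D^\vee_\Delta$ is exact, and its values are finitely
generated \'etale $T_+$-modules.
\end{thma}

Once exactness is known, the five lemma reduces Theorem \ref{main} to showing
that an extension $\pi$ of two irreducible principal series splits if
$D^\vee_\Delta(\pi)$ does. We prove this in section \ref{full}. A splitting of
$D^\vee_\Delta(\pi)$ cuts out a submodule of $\pi^H$ that maps onto a standard
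module with small kernel. The irreducibility of the principal series forces the
Hecke operator of $s$ to be nilpotent on this kernel. Hence the generator of the
standard module lifts to an eigenvector, whose $G$-span is the required
complement.

The other results of \cite{Z} (right exactness on arbitrary representations,
compatibility with tensor products and parabolic induction, and the
noncommutative theory) are neither used nor reproved here. Nor do we treat the
Serre quotient considered in \cite{JZ}.

\subsection*{Acknowledgements}

Several ideas below are borrowed. Deducing exactness from the cohomology of
Bruhat cells is the strategy of Breuil \cite{B}, following Emerton \cite{E2} and
Hauseux \cite{H1}. The use of finite presentation comes from \cite[\S3.3]{Z},
which in essence contains Lemma \ref{standard}; what is new is that, thanks to
Lemma \ref{twist}, only this easiest case is needed. The Artin--Rees argument in
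Lemma \ref{small} is in the spirit of familiar finiteness arguments for the
operator $\psi$ \cite{Mira} and for Cartier modules \cite{BB}, and it stands in
for a finite generation result of \cite[\S2.5]{Z}. The proof of Prop.\
\ref{noeigen} is modelled on Emerton's computation of the ordinary parts of an
induced representation \cite[\S4.3]{E1}, and Prop.\ \ref{section} is a special
case of his adjunction theorem \cite[Thm.\ 4.4.6]{E1}, for which we include a
proof. The injectivity on $\Ext^1$ (Prop.\ \ref{ext}) appears in
\cite[\S4.6]{Z}, where it is deduced from \cite{H2}, \cite{B} and \cite{C}. The
final d\'evissage is standard; compare its use for $\GL_2(\Qp)$ in \cite{P}.

\section{Hecke modules over $\Lambda$}\label{hecke}

\subsection{The functor $D^\vee_\Delta$}\label{functor}

A \emph{Hecke module} is an $A$-module $Y$ with a smooth linear action of the
monoid $V\rtimes T_+$. We write $F_t$ for the action of $t$ and put $F:=F_s$. Thus
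$Y$ is a $\Lambda$-module and $F_t\lambda=\varphi_t(\lambda)F_t$ for
$\lambda\in\Lambda$. For Hecke modules, the words ``submodule'' and ``finitely
generated'' refer to the action of the whole monoid. By \eqref{div}, $X^kY$ is a
submodule of $Y$. We call $Y$ \emph{admissible} if $Y^\vee$ is finitely generated
over $\Lambda$. Let $\mathcal{M}(Y)$ be the directed set of finitely generated
admissible submodules of $Y$, and put
\[
D(Y):=\varprojlim_{M\in\mathcal{M}(Y)}M^\vee[1/X].
\]
Here $V$ acts on $M^\vee$ contragrediently. The operators
$\psi_t\mu:=\mu\circ F_t$ define $\Lambda$-linear maps
\[
\Psi_t\colon M^\vee\to\varphi_t^*M^\vee,\qquad
\mu\mapsto\sum_{u\in J_t(V)}u\otimes\psi_t(u^{-1}\mu).
\]
If all of these become bijective after inverting $X$ then their inverses make
$M^\vee[1/X]$ an \'etale $T_+$-module. We shall verify this for all the modules
that we meet.

If $\pi$ is a smooth representation of $B_+$ over $A$ then $\pi^H$ is a Hecke
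module via $F_tv:=\sum_{u\in J_t(H)}utv$, and by definition
\[
D^\vee_\Delta(\pi):=D(\pi^H).
\]
In \cite{Z} the $T_0$-stable modules $M$ are required to be finitely generated
under $\Lambda$ and the $F_{t_\alpha}$ alone. This is the same condition, because
$T_0$ preserves the finite sets $M^{s^nVs^{-n}}$ which exhaust an admissible $M$.

\subsection{Small modules}

We call a Hecke module \emph{small} if it has a finite filtration by submodules
such that on each graded piece either a power of $X$ vanishes or $F$ is locally
nilpotent. Subquotients and extensions of small modules are small.

\begin{lem}\label{small}
A finitely generated Hecke module $M$ is killed by a power of $X$ in each of the
following cases:
\begin{enumerate}[$(i)$]
\item $F$ is locally nilpotent on $M$;
\item $M$ is admissible and small.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ We may assume $M=\sum_t\Lambda F_tm$ for a single $m$. Choose $n$ such that
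$F^n$ and all the $X_\alpha^n$ kill $m$. If $t\in s^nT_+$ then $F_tm=0$. Otherwise
$\val_p(\alpha(t))<n$ for some $\alpha\in\Delta$, and $F_tm$ is killed by
$\varphi_t(X_\alpha)^n$, hence by $X^{nhp^n}$ in view of \eqref{div}.

$(ii)$ As $M$ is artinian over $\Lambda$, there is a $k$ such that $M':=X^kM$
satisfies $XM'=M'$. It suffices to show that $M'$ is finitely generated. Indeed,
if $M'\neq0$ then, being small, it has a nonzero quotient on which a power of $X$
vanishes or $F$ is locally nilpotent. By $(i)$ a power of $X$ kills this quotient
in both cases, contradicting $XM'=M'$.

Applying $(i)$ to $M/\Lambda FM$ gives $M'\subseteq\Lambda FM$. By \eqref{div},
$\varphi(X)$ is surjective on $M'$, so
\[
M'=\varphi(X)^kM'\subseteq\varphi(X)^k\Lambda FM=\Lambda FM'.
\]
Dually, $\Psi_s\colon P\to\varphi^*P$ is injective, where $P:=M'^\vee$. Let
$\mathfrak{n}$ be the ideal of $\Lambda$ generated by the $X_\alpha$. The
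Artin--Rees lemma provides a $c$ such that
\[
\Psi_s^{-1}(\mathfrak{n}^{i+c}\varphi^*P)\subseteq\mathfrak{n}^iP
\qquad\text{for all }i\geq0.
\]
Fix $j>c+h$. Let $M''\subseteq M'$ be the submodule generated by the finitely many
elements killed by $\mathfrak{n}^j$, and let $P'\subseteq\mathfrak{n}^jP$ be its
annihilator. It is stable under $\Lambda$ and $\psi_s$. Suppose
$P'\subseteq\mathfrak{n}^iP$ for some $i\geq j$. Since
$\varphi(\mathfrak{n})\subseteq p\mathfrak{n}+\mathfrak{n}^2$ and $p^h=0$, we get
\[
\Psi_s(P')\subseteq\varphi(\mathfrak{n})^i\,\varphi^*P
\subseteq\mathfrak{n}^{2i-h}\varphi^*P,
\]
whence $P'\subseteq\mathfrak{n}^{2i-h-c}P\subseteq\mathfrak{n}^{i+1}P$. Therefore
$P'\subseteq\bigcap_i\mathfrak{n}^iP=0$, and $M'=M''$ is finitely generated.
\end{proof}

\subsection{Standard modules}

Let $S\subseteq\Delta$, and let $\eta\colon T_+\to(\kappa,\cdot)$ be a smooth
homomorphism of monoids with $\eta(t_\beta)\neq0$ for all
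$\beta\in\Delta\setminus S$. For any Hecke module $Y$ the operators
$U_t:=\sum_{u\in J_t(V^S)}uF_t$ define an action of $T_+$ on the
$V^S$-invariants of $Y$. An \emph{$S$-eigenvector of weight $\eta$} is a
$V^S$-invariant element $y$ with
\[
\varpi y=0\qquad\text{and}\qquad U_ty=\eta(t)y\quad\text{for all }t\in T_+.
\]

The \emph{standard module} $C(S,\eta)$ is the space of locally constant functions
$V^S\to\kappa$. The group $V$ acts by translation through its projection onto
$V^S$, and $F_t\one_{\Omega}:=\eta(t)\one_{t\Omega t^{-1}}$ for compact open
$\Omega\subseteq V^S$. This module is admissible, and the constant function
$e:=\one_{V^S}$ is an $S$-eigenvector of weight $\eta$. Note that $F=0$ on
$C(S,\eta)$ if $\eta(s)=0$, and $X=0$ on $C(S,\eta)$ if $S\neq\emptyset$.

We say that a finitely generated Hecke module $L$ is \emph{finitely presented} if
every surjection onto $L$ from a finitely generated Hecke module has finitely
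generated kernel. This property is clearly stable under extensions.

\begin{lem}\label{standard}
Standard modules are simple and finitely presented.
\end{lem}
\begin{proof}
Put $z:=\prod_{\beta\in\Delta\setminus S}t_\beta$. For fixed $n$ the elements
$uF_z^ne$ ($u\in J_{z^n}(V^S)$) are nonzero multiples of the characteristic
functions of the cosets of $z^nV^Sz^{-n}$. So they are linearly independent, and
$e$ generates $C(S,\eta)$. A nonzero submodule has a nonzero vector fixed by the
pro-$p$ group $V$, so it contains $e$. This proves simplicity.

Let $q\colon Y\to C(S,\eta)$ be onto with $Y$ finitely generated, and let
$q(y)=e$. Then $Y$ is generated by $y$ and finitely many elements of $\Ker(q)$.
Further, $T_+$ is finitely generated modulo an open subgroup fixing $y$, so
finitely many relations suffice to make $y$ a $V$-invariant $S$-eigenvector of
weight $\eta$. All of them hold for $e$. After dividing $Y$ by a finitely
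generated submodule of $\Ker(q)$ we may thus assume that $y$ is such a vector and
generates $Y$. We claim that $q$ is then injective.

The elements of $T_0$ and the $t_\alpha$ with $\alpha\in S$ act on $y$ by scalars.
If $t\in\prod_{\beta\in\Delta\setminus S}t_\beta^{\mathbb{N}}$ and $n$ is large
then $t':=z^nt^{-1}$ lies in the same monoid, and
$F_ty=\eta(t')^{-1}F_tU_{t'}y\in\Lambda F_z^ny$. Hence any element of $Y$ is, for
large $n$, a $\kappa$-linear combination of the $uF_z^ny$ ($u\in J_{z^n}(V^S)$).
These have linearly independent images.
\end{proof}

Let $\mathcal{E}$ be the class of Hecke modules of finite length whose
composition factors are standard. It is closed under subquotients and extensions,
and its members are admissible and finitely presented.

\begin{lem}\label{twist}
Let $0\to Z\to Y\to L\to0$ be an exact sequence of Hecke modules with
$L\in\mathcal{E}$ and $X^kZ=0$. Then $X^kY\in\mathcal{E}$.
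\end{lem}
\begin{proof}
For a monomial $x$ in the $X_\alpha$, let $Y\langle x\rangle$ be the Hecke module
obtained from $Y$ by replacing each $F_t$ with $(\varphi_t(x)/x)F_t$. This
operation is exact, we have $Y\langle xx'\rangle=Y\langle x\rangle\langle
x'\rangle$, and multiplication by $x$ is a morphism $Y\langle x\rangle\to Y$. It
follows that $X^kY$ is a quotient of $L\langle X^k\rangle$. So it is enough to
check that $C(S,\eta)\langle X_\alpha\rangle$ lies in $\mathcal{E}$.

We have $\varphi_t(X_\alpha)/X_\alpha\equiv\alpha(t)$ modulo $X_\alpha$. If
$\alpha\in S$ then our module is therefore $C(S,\eta')$ with
$\eta'(t)=\alpha(t)\eta(t)$. If $\alpha\notin S$ then
$X_\alpha\colon C(S,\eta)\langle X_\alpha\rangle\to C(S,\eta)$ is onto, and its
kernel consists of the functions that factor through $V^{S\cup\{\alpha\}}$. On
this kernel $t$ acts by $\alpha(t)F_t$ whenever $\alpha(t)$ is a unit, and
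$t_\alpha$ acts by $\sum_{i=0}^{p-1}u_\alpha(i)F_{t_\alpha}=\eta(t_\alpha)$. So the
kernel is $C(S\cup\{\alpha\},\eta')$ with
$\eta'(t)=\big(\alpha(t)|\alpha(t)|_p\big)\eta(t)$.
\end{proof}

\begin{rem}
On duals, passing from $C(\emptyset,\eta)$ to
$C(\emptyset,\eta)\langle X^k\rangle$ replaces the lattice $\kappa\bs V\js$ by
$X^{-k}\kappa\bs V\js$.
\end{rem}

\begin{lem}\label{lift}
Let $0\to Z\to Y\to C(S,\eta)\to0$ be an exact sequence of Hecke modules with
$\eta(s)\neq0$ and $F^nZ=0$ for some $n$. Then $e$ lifts to an $S$-eigenvector of
weight $\eta$ in $Y$.
\end{lem}
\begin{proof}
The map $F^n$ factors through an $A$-linear map $\theta\colon C(S,\eta)\to Y$. It
commutes with the $F_t$ and satisfies $\theta u=\varphi^n(u)\theta$ for $u\in V$.
Hence
\[
v:=\eta(s)^{-n}\sum_{u\in J_{s^n}(V^S)}u\,\theta(e)
\]
is killed by $\varpi$, is fixed by $V^S$, and maps to $\eta(s)^{-n}U_{s^n}e=e$.
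Finally,
\[
U_tv=\eta(s)^{-n}\sum_{u\in J_{ts^n}(V^S)}uF_t\theta(e)
=\eta(s)^{-n}\sum_{u\in J_{s^n}(V^S)}u\,\theta(U_te)=\eta(t)v.\qedhere
\]
\end{proof}

\subsection{Exactness of $D$ on tame modules}

We call a Hecke module \emph{tame} if it has a finite filtration each of whose
graded pieces is small or standard. As standard modules are simple, this class is
again closed under subquotients and extensions.

\begin{pro}\label{tame}
\begin{enumerate}[$(i)$]
\item Every tame module $Y$ has a submodule $L\in\mathcal{E}$ such that $Y/L$ is
small. For any such $L$ we have $D(Y)=L^\vee[1/X]$.
\item $D$ is an exact functor from tame modules to \'etale $T_+$-modules, and it
vanishes on small modules.
\item $D(C(\emptyset,\eta))$ is free over $E/\varpi E$ on one generator $\delta$,
with $\varphi_t(\delta)=\eta(t)^{-1}\delta$.
\end{enumerate}
\end{pro}
\begin{proof}
$(i)$ Take a finite filtration of $Y$ in which each piece is standard, or is
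killed by a power of $X$, or has $F$ locally nilpotent. We use induction on its
length. Let $Y_1$ be its first step, and choose $L'\subseteq Y/Y_1$ in
$\mathcal{E}$ with small quotient. Replacing $Y$ by the preimage of $L'$ we may
assume $Y/Y_1=L'$. If $Y_1$ is standard, take $L:=Y$. Otherwise choose a finitely
generated $Y'\subseteq Y$ mapping onto $L'$. Since $L'$ is finitely presented,
$Y'\cap Y_1$ is finitely generated. So it is killed by some $X^k$, either
trivially or by Lemma \ref{small}$(i)$. By Lemma \ref{twist}, $L:=X^kY'$ lies in
$\mathcal{E}$. Both $Y'/L$ and $Y/Y'$ are small, the latter being a quotient of
$Y_1$.

For any $L$ as in the statement, the $M\in\mathcal{M}(Y)$ containing $L$ are
cofinal. For these, $M/L$ is killed by a power of $X$ by Lemma \ref{small}$(ii)$,
so $M^\vee[1/X]\to L^\vee[1/X]$ is bijective.

$(iii)$ The dual of $C(\emptyset,\eta)$ is free over $\kappa\bs V\js$ on the
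evaluation $\delta$ at $1$, and $\Psi_t(\delta)=\eta(t)\otimes\delta$. In
particular all $\Psi_t$ are bijective.

$(ii)$ For small $Y$ take $L=0$. Given an exact sequence
$0\to Y_1\to Y\to Y_2\to0$ and $L\subseteq Y$ as in $(i)$, the modules $L\cap Y_1$
and $L/(L\cap Y_1)$ play the same role for $Y_1$ and $Y_2$. So exactness follows
from that of duality and localization. The maps $\Psi_t[1/X]$ are bijective for
standard modules, by $(iii)$ if $S=\emptyset$ and trivially otherwise. As
$\varphi_t^*$ is exact, they are bijective for all members of $\mathcal{E}$. By
$(i)$ this applies to $D(Y)$, and also to $D(M)=M^\vee[1/X]$ for each
$M\in\mathcal{M}(Y)$.
\end{proof}

\section{Exactness of $D^\vee_\Delta$ via the Bruhat filtration}\label{exact}

For a smooth representation $\sigma$ of $B_+$ the continuous cohomology groups
$\HH^i(H,\sigma)$ are Hecke modules. The group $V$ acts in the usual way, and
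$F_t$ is the map $\HH^i(H,\sigma)\to\HH^i(tHt^{-1},\sigma)$ induced by $t$,
followed by corestriction. These operations commute with connecting
homomorphisms, so long exact sequences are sequences of Hecke modules (see
\cite[\S3.1]{E2}, \cite[\S3]{H1}).

For $w\in W$ let $\Phi_w:=\{\gamma\in\Phi^+\mid w\gamma<0\}$, and let
$N_w:=N\cap w^{-1}N^-w$ be the product of the corresponding root subgroups. The
cell $B^-\backslash B^-wN$ is homeomorphic to $N_w\backslash N$, and its closure
meets only the cells of those $w'$ with $w'\geq w$ in the Bruhat order.
Consequently $I(\chi)$ has a finite filtration by $B$-subrepresentations with
graded pieces $\mathcal{C}_w(\chi)$ ($w\in W$), starting with
$\mathcal{C}_1(\chi)$ (see \cite{V}, \cite[\S2.1]{H1}). Here
$\mathcal{C}_w(\chi)$ is the space of locally constant compactly supported
functions $N_w\backslash N\to\kappa$, on which $N$ acts by right translation and
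$T$ by
\[
(tf)(x)=\chi(wtw^{-1})f(t^{-1}xt).
\]

\begin{lem}\label{cells}
Let $i\in\{0,1\}$. The Hecke module $\HH^i(H,\mathcal{C}_w(\chi))$ is small unless
$i=0$ and $w=1$. In that case it contains $C(\emptyset,\chi)$, with $e=f_\chi$,
and the quotient is small.
\end{lem}
\begin{proof}
The functions supported on $N_wN_0$ form a $B_+$-subrepresentation $\sigma$, and
$s$ is locally nilpotent on $\mathcal{C}_w(\chi)/\sigma$. A continuous cocycle on
$H$ takes finitely many values, so $F$ is locally nilpotent on the cohomology of
this quotient. By the long exact sequence it remains to deal with
$\HH^i(H,\sigma)$.

As a representation of $N_0$ we have $\sigma=\Ind_K^{N_0}\kappa$ with
$K:=N_w\cap N_0$. Shapiro's lemma gives a $V$-equivariant isomorphism
\[
\HH^i(H,\sigma)\cong\Ind_{KH/H}^{V}\HH^i(K\cap H,\kappa).
\]
(Derive the identity $(\Ind_K^{N_0}\tau)^H=\Ind_{KH/H}^V\tau^{K\cap H}$, using that
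induction is exact and preserves injectives.) If $w=1$ then $K=1$, so
$\HH^1(H,\sigma)=0$, and $\sigma^H=C(\emptyset,\chi)$ by the definition of $F_t$.
If $w\neq1$ then $\Phi_w$ contains a simple root $\alpha$, so
$N_{\alpha,0}\subseteq K$. The group $\HH^i(K\cap H,\kappa)$ is finite, because the
compact $p$-adic Lie group $K\cap H$ is topologically finitely generated. Hence an
open subgroup of $N_{\alpha,0}$ acts trivially on it. As $V$ is commutative, this
subgroup acts trivially on the induced module as well. By \eqref{div} a power of
$X$ kills $\HH^i(H,\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exactness}]
Every $\pi$ in $SP_A^0$ has a finite filtration by $B$-subrepresentations with
graded pieces of the form $\mathcal{C}_w(\chi)$. The same holds for $\pi$ in
$SP_A$, since the $\mathcal{C}_w(\chi)$ are irreducible representations of $B$ by
a theorem of Vign\'eras \cite[Th.\ 5]{V}. (Only $SP_A^0$ is needed for Theorem
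\ref{main}.) By Lemma \ref{cells}, $\pi^H$ is tame and $\HH^1(H,\pi)$ is small. A
short exact sequence $0\to\pi_1\to\pi_2\to\pi_3\to0$ gives an exact sequence
\[
0\to\pi_1^H\to\pi_2^H\to\pi_3^H\to\HH^1(H,\pi_1),
\]
and we conclude by Prop.\ \ref{tame}$(ii)$.
\end{proof}

Lemma \ref{cells} also shows that $I(\chi)^H/C(\emptyset,\chi)$ is small. Thus
\begin{equation}\label{rankone}
D^\vee_\Delta(I(\chi))=D(C(\emptyset,\chi))=(E/\varpi E)\,\delta_\chi,\qquad
\varphi_t(\delta_\chi)=\chi(t)^{-1}\delta_\chi .
\end{equation}

\section{Eigenvectors and full faithfulness}\label{full}

Let $\pi$ be a smooth representation of $G$. By transitivity of traces, an
$S$-eigenvector of weight $\eta$ in $\pi^H$ is the same as a vector $v\in\pi$ that
is killed by $\varpi$, is fixed by $N_0^S$, and satisfies
\begin{equation}\label{eigen}
\eta(t)v=\sum_{u\in J_t(N_0^S)}utv\qquad(t\in T_+).
\end{equation}

\subsection{Eigenvectors in an irreducible principal series}

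\begin{pro}\label{noeigen}
Assume that $I(\chi)$ is irreducible and contains an $S$-eigenvector $v\neq0$ of
weight $\eta$ with $\eta(s)\neq0$. Then $S=\emptyset$.
\end{pro}
\begin{proof}
Let $w$ be any element that is maximal in the Bruhat order among those for which
$v$ does not vanish identically on $B^-wN$.

\emph{Step 1: We have $\Phi_w=S$.} By maximality, $f(x):=v(wx)$ defines a nonzero
element of $\mathcal{C}_w(\chi)$. It is fixed by $N_0^S$ and satisfies
\eqref{eigen}. Its support lies in $N_w\Omega$ for some compact $\Omega\subseteq N$.
By \eqref{eigen} for $t=s^n$, the support then lies in
$N_w(s^n\Omega s^{-n})N_0^S$ for every $n$. As $s^n\Omega s^{-n}$ shrinks to $1$,
$N_w$ is closed and $N_0^S$ is compact, it lies in $N_wN_0^S$. So $f$ is a nonzero
multiple of the characteristic function of $N_wN_0^S$. In particular this set is
open in $N$. Projecting it to $\prod_{\alpha\in S}N_\alpha$ we find
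$S\subseteq\Phi_w$.

Now put $K:=N_w\cap N_0^S$ and evaluate \eqref{eigen} for $f$ and $t=s$ at $1$. The
term of $u$ is nonzero exactly when $u\in K\cdot sN_0^Ss^{-1}$. We obtain
\[
\eta(s)f(1)=[K:sKs^{-1}]\,\chi(wsw^{-1})f(1).
\]
The index is a power of $p$ which is nonzero in $\kappa$, so $K=sKs^{-1}$. Hence
$K=1$, that is, $\Phi_w\subseteq S$.

\emph{Step 2: Restriction to a Levi subgroup.} If the sum of two elements of
$\Phi_w$ is a root then it belongs to $\Phi_w$. As $\Phi_w=S$ consists of simple
roots, no such sum is a root, so the elements of $S$ are pairwise orthogonal. It
follows that $w$ is the product of the corresponding reflections, and that the
standard Levi subgroup $G_S$ has $S$ as its set of positive roots. Thus $N^S$ is
the unipotent radical of the standard parabolic subgroup with Levi factor $G_S$.
Let $P_S^-\supseteq B^-$ be the opposite parabolic.

This applies to every maximal $w$. So $v$ is supported on the cells of elements
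$w'\leq w$, which lie in the Weyl group of $G_S$. The image of the support of $v$
in $P_S^-\backslash G$ is therefore a compact subset of the open cell
$P_S^-\backslash P_S^-N^S\cong N^S$. Using \eqref{eigen} for a large power of $s$
as in Step 1, we see that $v$ is supported on $P_S^-N_0^S$. For $g\in G_S$ and
$u\in N_0^S$, the element $gus=gs\cdot s^{-1}us$ lies in this set only if
$u\in sN_0^Ss^{-1}$. Hence \eqref{eigen} reduces to
\[
\eta(s)v(g)=v(gs)\qquad(g\in G_S).
\]

\emph{Step 3: Conclusion.} The restriction of $v$ to $G_S$ is nonzero since
$v(w)\neq0$. Its stabilizer under right translation is open in $G_S$, and by Step
2 it is normalized by $s$. So it contains the normal subgroup $G_S'$ generated by
the $N_{\pm\alpha}$ ($\alpha\in S$). We have $G_S=TG_S'$ and $v(tg)=\chi(t)v(1)$
for $t\in T$, $g\in G_S'$. Therefore $v(1)\neq0$, and $v/v(1)$ restricts to a
character $\widetilde{\chi}$ of $G_S$ extending $\chi$. Now
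$\Ind_{P_S^-}^G\widetilde{\chi}$ is a nonzero subrepresentation of $I(\chi)$, so it
contains $f_\chi$. This gives $f_\chi(w)=\widetilde{\chi}(w)\neq0$, whence $w=1$
and $S=\emptyset$.
\end{proof}

\begin{rem}
Irreducibility cannot be dropped: for $G=\GL_2(\Qp)$ the constant functions in
$I(1)$ are $\Delta$-eigenvectors of weight $1$.
\end{rem}

\subsection{From eigenvectors to sections}

\begin{pro}\label{section}
Let $q\colon\pi\to I(\chi)$ be a morphism of smooth representations of $G$, and let
$v\in\pi$ be an $\emptyset$-eigenvector of weight $\chi$ with $q(v)=f_\chi$. Then
$q$ is injective on $\kappa[G]v$.
\end{pro}
\begin{proof}
\emph{Step 1: $q$ is injective on $\kappa[B]v$.} Any finite subset of $B$ is moved
into $B_+$ by left multiplication with a power of $s$, so it suffices to treat
$\kappa[B_+]v$. For $t\in T_+$ and large $n$, applying \eqref{eigen} to $s^nt^{-1}$
shows $tv\in\kappa[N_0]s^nv$. So any element of $\kappa[B_+]v$ is, for large $n$, a
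linear combination of the $us^nv$ ($u\in J_{s^n}(N_0)$). Their images $us^nf_\chi$
have disjoint nonempty supports.

\emph{Step 2: If $gf_\chi$ is supported on $B^-N$ then $gv\in\kappa[B]v$.} The
support in question is $B^-N_0g^{-1}$, so the hypothesis means
$gN_0\subseteq BN^-$. For $u\in N_0$ write $gu=b_ux_u$ with $b_u\in B$ and
$x_u\in N^-$. The $x_u$ stay in a compact set, so for large $n$ all the
$s^{-n}x_us^n$ fix $v$. Then
\[
\chi(s)^n\,gv=\sum_{u\in J_{s^n}(N_0)}gus^nv
=\sum_{u\in J_{s^n}(N_0)}b_us^nv\in\kappa[B]v.
\]

\emph{Step 3: Partition of the flag variety.} Write $B^-\backslash G$ as a finite
disjoint union of compact open sets $\Omega_i$, each contained in a translate
$B^-\backslash B^-Ng_i^{-1}$ of the open cell. Let $\sigma_i$ be the span of those
$gv$ for which $gf_\chi$ is supported on $\Omega_i$. By Step 2 we have
$\sigma_i\subseteq g_i\kappa[B]v$, so $q$ is injective on $\sigma_i$ by Step 1. The
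functions in $q(\sigma_i)$ are supported on $\Omega_i$, so $q$ is injective on
$\sum_i\sigma_i$.

Finally, let $g\in G$. For large $n$ each of the functions $gus^nf_\chi$
($u\in N_0$) is supported on a single $\Omega_i$. Indeed, their supports are the
images of the cosets $s^nN_0s^{-n}u^{-1}$ under the continuous map
$N_0\to B^-\backslash G$, $x\mapsto B^-xg^{-1}$. By \eqref{eigen} we get
$gv\in\sum_i\sigma_i$. Hence $\sum_i\sigma_i=\kappa[G]v$.
\end{proof}

\subsection{The proof of full faithfulness}

Extensions of representations are taken in the abelian category $SP_A^0$, so they
need not be killed by $\varpi$. Extensions of \'etale $T_+$-modules are taken in
the abelian category of all $E$-modules with a semilinear action of $T_+$, in
which the \'etale ones form a full subcategory.

\begin{pro}\label{ext}
Let $0\to I(\chi)\to\pi\overset{q}{\to}I(\chi')\to0$ be an extension of
irreducible principal series. If its image under $D^\vee_\Delta$ splits then so
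does the extension itself.
\end{pro}
\begin{proof}
Put $C':=C(\emptyset,\chi')\subseteq I(\chi')^H$. The submodule
$\pi^H\cap q^{-1}(C')$ of $\pi^H$ has small quotient. By Prop.\ \ref{tame} it
contains an $L\in\mathcal{E}$ with $D^\vee_\Delta(\pi)=D(L)$. By assumption
$D(q)\colon D(C')\to D(L)$ has a retraction $\rho$. As $\rho$ commutes with the
maps $\Psi_t$, the kernel of
\[
L^\vee\to D(L)\overset{\rho}{\to}D(C')
\]
is a $\Lambda$-submodule stable under all $\psi_t$. It is therefore the annihilator
of a submodule $M\subseteq L$, and $\rho$ factors through an isomorphism
$D(M)\to D(C')$. So the restriction $q\colon M\to C'$ becomes an isomorphism after
applying $D$. Since $C'$ is simple, we obtain an exact sequence
\begin{equation}\label{QMC}
0\to Q\to M\overset{q}{\to}C'\to0
\end{equation}
in $\mathcal{E}$ with $Q\subseteq I(\chi)^H$ and $D(Q)=0$. By Prop.\ \ref{tame},
every composition factor $C(S,\eta)$ of $Q$ has $S\neq\emptyset$.

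We claim that all these factors have $\eta(s)=0$. If not, consider the lowest
factor $Q_2/Q_1=C(S,\eta)$ with $\eta(s)\neq0$ in a composition series of $Q$. Then
$F$ is nilpotent on $Q_1$. Lemma \ref{lift} yields a nonzero $S$-eigenvector of
weight $\eta$ in $Q_2\subseteq I(\chi)^H$, contradicting Prop.\ \ref{noeigen}.

Hence $F$ is nilpotent on $Q$. Applying Lemma \ref{lift} to \eqref{QMC} we lift
$f_{\chi'}$ to an $\emptyset$-eigenvector $v\in\pi$ of weight $\chi'$. By Prop.\
\ref{section} and the irreducibility of $I(\chi')$, the map $q$ restricts to an
isomorphism $\kappa[G]v\to I(\chi')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{exactness} the functor induces maps
\begin{align*}
\Hom_G(\pi,\pi')&\to\Hom\big(D^\vee_\Delta(\pi'),D^\vee_\Delta(\pi)\big),\\
\Ext^1_G(\pi,\pi')&\to\Ext^1\big(D^\vee_\Delta(\pi'),D^\vee_\Delta(\pi)\big)
\end{align*}
that are compatible with the long exact sequences in both variables. We show, by
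induction on the sum of the lengths, that the first is bijective and the second is
injective.

Suppose first that $\pi=I(\chi)$ and $\pi'=I(\chi')$ are irreducible. The second map
is injective by Prop.\ \ref{ext}. The first is injective because a nonzero morphism
$\pi\to\pi'$ is an isomorphism and $D^\vee_\Delta(\pi)\neq0$. By \eqref{rankone}, an
element of its target is given by $\delta_{\chi'}\mapsto a\delta_\chi$, where
$a\in E/\varpi E$ satisfies $\varphi_t(a)=\chi(t)\chi'(t)^{-1}a$ for all
$t\in T_+$. Let $\Sigma\subseteq\mathbb{Z}^\Delta$ be the set of exponents occurring
in the Laurent series $a$. As $\varphi(X_\alpha)\equiv X_\alpha^p$ modulo $\varpi$,
the case $t=s$ gives $p\Sigma=\Sigma$, so $\Sigma\subseteq\{0\}$. Thus $a\in\kappa$,
and $a=0$ unless $\chi=\chi'$. So the first map is onto.

Otherwise, leaving aside zero objects, one of $\pi$ and $\pi'$ is an extension of
two shorter objects of $SP_A^0$. The functor then gives a morphism between two
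exact sequences of the shape
\[
0\to\Hom_{(1)}\to\Hom_{(2)}\to\Hom_{(3)}\to
\Ext^1_{(1)}\to\Ext^1_{(2)}\to\Ext^1_{(3)},
\]
where the index $(2)$ refers to the pair $(\pi,\pi')$ and the other two indices to
pairs of smaller total length. By induction this morphism is bijective on
$\Hom_{(1)}$ and $\Hom_{(3)}$, and injective on $\Ext^1_{(1)}$ and $\Ext^1_{(3)}$. By
the five lemma and the four lemma it is bijective on $\Hom_{(2)}$ and injective on
$\Ext^1_{(2)}$.
\end{proof}

\end{document}
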